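# Light-matter entanglement of a dissipative time crystal survives in its stationary state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Driven atoms in a lossy cavity can form a time crystal in which light and matter are entangled. The evidence for this is numerical and rests on a Gaussian theory that fails at long times for any finite atom number. Here we prove that the entanglement outlives that theory. For the driven Tavis-Cummings model, at every drive strength above threshold and every cavity loss rate, the logarithmic negativity of the exact stationary state stays bounded away from zero as the atom number grows. The known limit cycle turns out to belong to an attracting sphere of periodic orbits, over which the quantum state spreads. Local operations and classical communication nevertheless recover entangled Gaussian states from this mixture. We also obtain the long-time Gaussian negativity in closed form. At strong drive, our stationary bound is a fraction $\pi/4$ of its time average.

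## I. Introduction

A driven atomic ensemble with collective decay can oscillate indefinitely in the thermodynamic limit. This behavior was first studied as cooperative resonance fluorescence [1,2] and is now known as a boundary time crystal [3,4]. Its oscillating phase is highly mixed, which raises the question of whether such phases carry any quantum resource.

Mattes, Lesanovsky and Carollo [5] addressed this question by retaining the cavity mode that mediates the decay. They integrated the covariance matrix of Gaussian fluctuations numerically and found atom-cavity entanglement along the limit cycle. The same approach was recently applied to multilevel atoms [6]. It takes the atom number $N$ to infinity before the time. As noted in Ref. [5], a finite system eventually dephases into a mixture of macroscopically different states. Such a mixture can be approximated by averaging Gaussian states along the cycle [7], but mixing can destroy entanglement.

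Stationary entanglement has been found in other oscillating systems. Seibold, Rota and Savona observed it numerically in a photonic dimer [8]. Chen and Clerk evaluated it from the exact stationary state of a parametric model with a continuous symmetry and found that it saturates at large photon number [9]. Tindall obtained it analytically for two collective spins with a pure dark state [10]. To our knowledge, no size-independent bound has been proved for a time crystal whose stationary state is mixed and not known in closed form.

In this paper we prove such a bound for the model of Ref. [5], at all parameters above threshold. We also bound the entanglement uniformly in time, through the entire crossover from the Gaussian regime to stationarity.

## II. The model

We consider $N$ two-level atoms in the permutation-symmetric sector, with spin operators $S_k=\frac12\sum_j\sigma_k^{(j)}$, coupled to a cavity mode $a$:

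$$
\dot\rho=-i[H,\rho]+\kappa\left(a\rho a^\dagger-\tfrac12\{a^\dagger a,\rho\}\right),\qquad
H=\Omega(S_++S_-)+\frac{\lambda}{\sqrt N}(a^\dagger S_-+aS_+). \tag{1}
$$

We measure time in units of $1/\lambda$ and set

$$
h=1/N,\qquad \gamma=\kappa/2\lambda,\qquad I=\kappa\Omega/\lambda^2 .
$$

The time-crystal phase is the region $I>1$ [5]. Throughout, $\gamma>0$ and $I>1$ are arbitrary and fixed. Initial states obey $\langle(a^\dagger a)^2\rangle\le KN^2$ for some fixed $K$. Entanglement is measured by the logarithmic negativity $\mathcal E(\rho)=\ln\|\rho^{\rm PT}\|_1$, where PT transposes the light field [11].

Let $|m,\alpha\rangle$ be the product of a spin coherent state with unit Bloch vector $m$ and a coherent state of the cavity. We denote by $\langle f\rangle_t$ the average of a function over the Husimi probability distribution $(N+1)\langle m,\alpha|\rho_t|m,\alpha\rangle\,dm\,d^2\alpha/\pi$, where $\int dm=1$.

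Our results involve a function $\nu(m)$ and a probability measure $\mu_\infty$ on the Bloch sphere, given in Eqs. (14) and (19). Both are independent of $N$ and are fixed by ordinary differential equations on circles.

**Theorem.** *There is a time $t_N=O(\ln N)$ such that the following hold as $N\to\infty$.*

*(a) Uniformly in $t\ge t_N$ and in the initial state,*

$$
\|\rho_t^{\rm PT}\|_1\ \ge\ \langle\max(1,1/\nu)\rangle_t-o(1). \tag{2}
$$

*(b) Stationary states exist, and every sequence of stationary states $\rho^{\rm ss}_N$ satisfies*

$$
\liminf_{N\to\infty}\mathcal E(\rho_N^{\rm ss})\ \ge\ \mathcal E_\infty:=\ln\int\max(1,1/\nu)\,d\mu_\infty\ >\ 0 . \tag{3}
$$

*(c) Start with all atoms excited and an empty cavity, as in Ref. [5], and let $T$ be the longest mean-field period. For large $N$, the average of $\mathcal E(\rho_t)$ over any window of length $T$ after $t_N$ exceeds a positive constant independent of $N$ and of the window.*

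## III. Time-crystal phase

### A. Mean-field equations and adapted coordinates

We introduce $z=m_z$ and the complex variables

$$
s=s_1+is_2=-m_y-im_x,\qquad \zeta=\zeta_1+i\zeta_2=2\sqrt h\,\alpha+2\Omega/\lambda .
$$

The mean-field equations of Ref. [5] then read

$$
\dot s=\zeta z,\qquad \dot z=-{\rm Re}(\bar\zeta s),\qquad \dot\zeta=s+I-\gamma\zeta . \tag{4}
$$

We call this vector field $X$. Its atomic part is $\zeta_1L_1+\zeta_2L_2$, where $L_1=(e_x\times m)\cdot\nabla$ and $L_2=-(e_y\times m)\cdot\nabla$ generate rotations of the sphere.

Since $I>1$, the number $s+I$ has positive real part. We can therefore write

$$
s+I=Re^{i\varphi},\qquad s=e^{i\varphi}(\xi+i\eta),\qquad \eta=I\sin\varphi,\qquad R=\xi+\sqrt{I^2-\eta^2},
$$

with $I-1\le R\le I+1$. The map $m\mapsto(\xi,\eta,z)$ is a diffeomorphism of the unit sphere, with inverse given by $\varphi=\arcsin(\eta/I)$. The vector fields $Y=\cos\varphi\,L_1+\sin\varphi\,L_2$ and $Z=-\sin\varphi\,L_1+\cos\varphi\,L_2$ act as

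$$
\begin{aligned}
&YR=Y\xi=z, && Yz=-\xi, && Y\varphi=Y\eta=0,\\
&ZR=0,\quad Z\varphi=z/R, && Zz=-\eta, && Z\xi=\eta z/R,\quad Z\eta=(R-\xi)z/R .
\end{aligned}\tag{5}
$$

Thus $Y=\partial_\theta$ is a rigid rotation, with $(\xi,z)=\sqrt{1-\eta^2}\,(\sin\theta,\cos\theta)$.

### B. Proof of existence of an attracting sphere of periodic orbits

On each circle of constant $\eta$, consider the equation

$$
r\,Yr=R-\gamma r . \tag{6}
$$

It maps the interval $(I-1)/\gamma\le r\le(I+1)/\gamma$ into itself. Its return map over one turn has derivative $\exp(-\oint R\,r^{-2}d\theta)<1$. There is therefore a unique positive periodic solution $r(m)$. By the implicit function theorem, applied to the return map based at $m$, it is smooth on the whole sphere.

Define $y=(\delta,w)$ by $\zeta=e^{i\varphi}(r+\delta+iw)$. Equations (4)–(6) give, without approximation,

$$
\begin{aligned}
\dot m&=(r+\delta)Y+wZ,\\
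\dot\delta&=-(R/r)\,\delta-(Zr)\,w+zw^2/R,\\
\dot w&=-(\gamma+rz/R)\,w-z\,\delta w/R .
\end{aligned}\tag{7}
$$

In particular, $W=Rw$ obeys $XW=-\gamma W$. The cubic terms cancel in the derivative of $U=\delta^2+w^2+k_0W^2$, so for a large enough constant $k_0$ there is $c>0$ with

$$
XU=-\frac{2R}{r}\delta^2-2(Zr)\,\delta w-2\Big(\gamma+\frac{rz}{R}+k_0\gamma R^2\Big)w^2\le-cU . \tag{8}
$$

The sphere $y=0$ therefore attracts every trajectory exponentially. On it, the flow $\Phi_t$ is generated by $X_0=rY$. It conserves $\eta$, and each circle is a periodic orbit of period $T(\eta)=\oint d\theta/r$. We denote the time average over an orbit by an overline.

The circles are those of the atom-only model [1,2,4], traversed at a different speed. They shrink at $\eta=\pm1$ to two fixed points, the analogues of the dressed-state solutions of Ref. [12]. The limit cycle of Ref. [5] is the circle $\eta=0$, which we call the central cycle. It attracts within the invariant subspace considered there, but is only neutrally stable in the full phase space.

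We repeatedly use the following fact. For smooth $q>0$ and smooth $j$, the equation $(q\pm X_0)f=j$ has a unique smooth solution on the sphere. It is given by variation of constants over one turn of $Y$.

## IV. Dynamics of quantum fluctuations

### A. Exact evolution of the Husimi distribution

As for the closed Dicke model [13], the Husimi distribution obeys an exact second-order equation. Let $\partial=(\partial_{\zeta_1},\partial_{\zeta_2})$, $\Delta_\zeta=\partial\cdot\partial$, and let $\Delta$ be the sum of $\Delta_\zeta$ and the Laplacian on the Bloch sphere. Appendix A shows that

$$
\frac{d}{dt}\langle f\rangle_t=\langle Xf+hDf\rangle_t, \tag{9}
$$

$$
D=2\gamma\Delta_\zeta+\sum_{k=1}^2\partial_k\,(2s_k-L_k-\nabla s_k\cdot\nabla)=\gamma\Delta_\zeta+s\cdot\partial+\tfrac12[X,\Delta]. \tag{10}
$$

The diffusion matrix of $D$ is indefinite. Our arguments need only the positivity of the Husimi distribution itself.

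Every term of $D$ contains a $\zeta$ derivative, so $|D(U^2)|\le c'(U+U^2)$. With Eq. (8), this gives $\frac d{dt}\langle U^2\rangle\le-2c\langle U^2\rangle+c'h\langle U+U^2\rangle$. Using $\langle U\rangle\le\langle U^2\rangle^{1/2}$, we obtain for large $N$

$$
\langle|y|^4\rangle_t\le c_1e^{-ct}+c_2h^2, \tag{11}
$$

where only $c_1$ depends on the initial state, through $K$. We set $t_N=(3/c)\ln N$. After this time the state lies within a distance $O(\sqrt h)$ of the attractor.

Time averages of $\rho_t$ have bounded photon number, so they accumulate in trace norm at a stationary state. Moreover, every stationary state obeys $\langle|y|^4\rangle\le c_2h^2$. To see this, approximate it by states with finitely many photons, and evolve each until the first term in Eq. (11) is negligible. The evolution contracts the trace norm, so the evolved states still converge to the stationary one, and Fatou's lemma applies. All estimates below for $t\ge t_N$ therefore cover stationary states too.

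### B. Fluctuations transverse to the attractor

Let $M(m)$ be the matrix of the linear part of the last two equations in (7). The variables $(r\delta,Rw)$ both decay at rate $\gamma$ under this linear flow, with a triangular coupling $g=r(Zr)/R$. Its propagator $\Pi_t(m)$ therefore decays exponentially. Define $C(m)$ by

$$
X_0C=MC+CM^T+2\gamma\,\mathbb 1 . \tag{12}
$$

In the variables $(r\delta,Rw)$, the matrix $C$ has diagonal entries $A,B$ and off-diagonal entry $F$. These solve

$$
(2\gamma+X_0)B=2\gamma R^2,\qquad(2\gamma+X_0)F=-gB,\qquad(2\gamma+X_0)A=2\gamma r^2-2gF. \tag{13}
$$

With $\tau=1-\gamma r/R$, the function in the theorem is

$$
\boxed{\ \nu=\frac{\sqrt{\det C}}{|1+\tau|}=\frac{\sqrt{AB-F^2}}{r\,|2R-\gamma r|}\ } \tag{14}
$$

Let $\mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Equation (6) gives $X_0(1-\tau)=(1-\tau)\,{\rm tr}M+2\gamma$. Hence $C+i(1-\tau)\mathsf J$ solves Eq. (12) with the positive semidefinite source $2\gamma(\mathbb 1+i\mathsf J)$, and is itself positive semidefinite. It follows that

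$$
\det C\ge(1-\tau)^2>0, \tag{15}
$$

so $1/\nu$ is continuous.

Let $\Lambda(m)$ be the $2\times2$ matrix with rows $\nabla r$ and $r\nabla\varphi$ in a right-handed orthonormal tangent frame. It describes how the cavity field on the attractor responds to a tilt of the spin. With $\{f,f'\}=m\cdot(\nabla f\times\nabla f')$ we have $L_1=-\{\cdot,s_2\}$ and $L_2=\{\cdot,s_1\}$, so $Y=-R\{\cdot,\varphi\}$. Therefore

$$
\det\Lambda=r\{r,\varphi\}=-rYr/R=-\tau . \tag{16}
$$

The transverse fluctuations remain Gaussian however widely the state has spread, as we prove in Appendix B.

**Lemma 1.** *Consider a sequence $N\to\infty$, $t\ge t_N$, along which the distribution of $m$ converges to a measure $\mu$. Then $(m,y/\sqrt h)$ converges jointly in distribution. Conditionally on $m$, the limit of $y/\sqrt h$ is a centered Gaussian with covariance $\hat C=C+\mathbb 1+\Lambda\Lambda^T$.*

### C. Diffusion across the orbits

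On times of order $N$, noise moves the state between orbits. We derive this diffusion by averaging [14], as was done for the atom-only model in Refs. [1,2,10]. Here the label $\eta$ must first be corrected for the cavity fluctuations. Define $\beta_0,\beta_1,\beta_2$ successively by

$$
(\gamma-X_0)\beta_0=\frac{Z\eta}{R},\qquad
\Big(\gamma+\frac Rr-X_0\Big)\beta_1=Y\beta_0,\qquad
(2\gamma-X_0)\beta_2=\frac{Z\beta_0-\beta_1Zr}{R}. \tag{17}
$$

By Eq. (7), the function $E=\eta+\beta_0W+\beta_1W\delta+\beta_2W^2$ satisfies $XE=O(|y|^3)$.

Take a smooth function $f$ on $[-1,1]$, extended with compact support. For $t\ge t_N$, Eqs. (9) and (11) give

$$
\frac{d}{dt}\langle f(E)\rangle_t=h\,\big\langle Df(E)|_{y=0}\big\rangle_t+O(h^{3/2}).
$$

We average the right-hand side over orbits, using the last form of $D$ in Eq. (10).

- The commutator contributes $\frac12X_0[\Delta f(E)]$, since $Xf(E)$ vanishes to third order. This averages to zero.
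- The term $s\cdot\partial$ contributes $f'\eta R\beta_0$. Since $R=(\gamma+X_0)r$, integration by parts gives $\overline{R\beta_0}=\overline{rZ\eta/R}=-\sqrt{I^2-\eta^2}\;\overline{X_0R^{-1}}=0$.
- The term $\gamma\Delta_\zeta$ gives $\mathcal Af=b_2f''+b_1f'$, with $b_2(\eta)=\gamma\,\overline{R^2\beta_0^2}$ and $b_1(\eta)=2\gamma\,\overline{R^2\beta_2}$.

The difference between $Df(E)|_{y=0}$ and its orbit average equals $X_0\chi$ for a smooth $\chi(m)$. Applying Eq. (9) to $f(E)-h\chi$ therefore yields, for bounded $\vartheta$ and uniformly in $t\ge t_N$,

$$
\langle f(\eta)\rangle_{t+N\vartheta}-\langle f(\eta)\rangle_t=\int_0^\vartheta\langle\mathcal Af(\eta)\rangle_{t+N\vartheta'}\,d\vartheta'+O(\sqrt h). \tag{18}
$$

The coefficients are smooth rotation-invariant functions on the sphere, hence smooth in $\eta\in[-1,1]$. For $|\eta|<1$ we have $b_2>0$, because $Z\eta$ does not vanish identically on the orbit.

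At the fixed points, $\beta_0=\beta_1=0$ and $Z=-\eta\,\partial_z$. Linearizing the first of Eqs. (17) there gives $\partial_z\beta_0=\gamma/[R(\gamma^2+r^2)]$. Thus

$$
b_2=O(1-\eta^2),\qquad b_1(\pm1)=\mp\frac{\gamma}{\gamma^2+r^2}\neq0 .
$$

**Lemma 2.** *In the stationary states, the distribution of $m$ converges to the measure*

$$
d\mu_\infty=P(\eta)\,d\eta\,\frac{d\theta}{T(\eta)\,r},\qquad P(\eta)\propto\frac1{b_2(\eta)}\exp\int_0^\eta\frac{b_1}{b_2}\,d\eta' , \tag{19}
$$

*which has full support.*

*Proof.* Let $\mu$ be a limit point. Equations (9) and (11) show that it is invariant under $\Phi_t$, which fixes its form on each orbit. By Eq. (18), its $\eta$ marginal annihilates $\mathcal Af$ for all smooth $f$. On $(-1,1)$ the marginal therefore has a density with $(b_2P)'=b_1P$, which is a nonnegative multiple of the one stated.

Since $b_1P$ is integrable, $b_2P$ has limits at $\pm1$. They vanish, because $P$ is integrable and $b_2=O(1-\eta^2)$. Integrating by parts then leaves $\sum_\pm\mu(\eta=\pm1)\,b_1(\pm1)f'(\pm1)=0$ for all $f$. The fixed points thus carry no weight, and normalization determines $P$. ∎

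## V. Quantum correlations and entanglement

### A. Entanglement along the central cycle

On the central cycle, $Z$ points along $\eta$ and $r$ is even in $\eta$. Hence $g=F=0$ and $R=I+\sin\theta$. In terms of the periodic functions $r(t)=\dot\theta$ and $R(t)=\dot r+\gamma r$,

$$
\nu=\frac{\sqrt{AB}}{|2r\dot r+\gamma r^2|},\qquad
\binom{A}{B}(t)=2\gamma\int_0^\infty e^{-2\gamma\ell}\binom{r^2}{R^2}(t-\ell)\,d\ell . \tag{20}
$$

Appendix C shows that the Gaussian negativity of Ref. [5] approaches $\max(0,-\ln\nu)$ along this cycle. By Eq. (15), $\nu<1$ requires $\tau=\dot r/R>0$, so this entanglement occurs only while $|\zeta|$ is growing.

**Lemma 3.** *For all $\gamma>0$ and $I>1$, $\nu<1$ on a nonempty open arc of the central cycle.*

*Proof.* Let $Q(t)=\int_0^\infty e^{-2\gamma\ell}\dot r(t-\ell)^2d\ell$. Substituting $R=\dot r+\gamma r$ and integrating by parts gives

$$
\sqrt{AB}\le\frac{\gamma^2A+B}{2\gamma}=\gamma r^2+Q .
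$$

It therefore suffices to find a time at which $Q<2r\dot r$.

We first show that $p=\dot r/r=R/r-\gamma$ obeys $-\gamma<p\le3\gamma$. The lower bound follows from $R>0$. For the upper bound we distinguish two cases.

If $12\gamma^2\ge1$, we use $\dot p=z-\gamma p-p^2$. At the maximum of $p$ this gives $p^2+\gamma p\le1$, so $p\le3\gamma$.

If $12\gamma^2<1$, note that by Eq. (6) the mean of $r$ over $\theta$ is $I/\gamma$. Since $\partial_\theta r=p>-\gamma$, we have $r(\theta_{\min}-\theta)\le r_{\min}+\gamma\theta$ for $0\le\theta\le2\pi$. Averaging gives $\gamma r_{\min}\ge I-\pi\gamma^2>I-\pi/12$. Hence $p+\gamma\le\gamma(I+1)/(I-\pi/12)<3\gamma$.

Now let $\mathcal V$ be the total increase of $r^2$ over one period, which equals its total decrease. It is positive because $R$, and hence $r$, is not constant. Writing $\dot r^2=\frac12|p|\,|2r\dot r|$ and separating the rising and falling parts, we find

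$$
\oint Q\,dt=\frac1{2\gamma}\oint\dot r^2dt<\frac{3\gamma\mathcal V+\gamma\mathcal V}{4\gamma}=\mathcal V=\oint\max(0,2r\dot r)\,dt .
$$

Since $Q\ge0$, we must have $Q<2r\dot r$ somewhere. ∎

### B. Entanglement of the finite system

It remains to show that mixing over the attractor does not erase this entanglement. We use a weak measurement to locate the state within the mixture, an idea known from the distillation of non-Gaussian light [15]. By compactness, it suffices to prove Eq. (2) along sequences as in Lemma 1.

Fix $0<x<1$ and measure the atoms with the Kraus operators

$$
K_n=\Big(\frac{N+1}{\sum_{j=0}^Nx^j}\Big)^{1/2}x^{(N/2-n\cdot S)/2},
$$

labeled by unit vectors $n$. Schur's lemma gives $\int K_n^2\,dn=\mathbb 1$. Choose a right-handed frame $(e_1,e_2,n)$, smooth except at one point that carries no $\mu$ weight.

Given the outcome $n$, rotate this frame to the coordinate axes, and identify the Dicke state with $j$ de-excitations with the Fock state $|j\rangle$. Displace the cavity so that $\zeta=r(n)e^{i\varphi(n)}$ becomes the vacuum, and rotate its phase by $-\varphi(n)$. Call the resulting unnormalized two-mode state $\rho_n$.

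The operators $K_n$ commute with the partial transposition, and local unitaries preserve $\|\cdot^{\rm PT}\|_1$. Splitting $\rho^{\rm PT}$ into its positive and negative parts thus gives

$$
\|\rho^{\rm PT}\|_1\ge\int\|\rho_n^{\rm PT}\|_1\,dn . \tag{21}
$$

We identify the limit of $\rho_n$ through its Husimi function. Label coherent states by real two-vectors $u$, with complex amplitude $(u_1+iu_2)/2$, so that the vacuum has unit covariance matrix. For the atoms we use

$$
|u\rangle_N=\big(1+h|u|^2/4\big)^{-N/2}\sum_j\binom Nj^{1/2}\Big(\frac{\sqrt h\,(u_1+iu_2)}2\Big)^j|j\rangle ,
$$

which converges in norm to the bosonic coherent state. The measurement maps $|u\rangle_N$ to a multiple of $|\sqrt x\,u\rangle_N$. Consequently,

$$
\langle u_A,u_L|\rho_n|u_A,u_L\rangle=\big[(1-x)e^{-(1-x)|u_A|^2/4}+o(1)\big]\,(N+1)\langle m,\alpha|\rho|m,\alpha\rangle, \tag{22}
$$

at the phase-space point with

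$$
m=n+\sqrt{xh}\,(u_{A1}e_1+u_{A2}e_2)+O(h),\qquad y/\sqrt h=u_L-\sqrt x\,\Lambda u_A+O(\sqrt h).
$$

At fixed $u_A$, integrate Eq. (22) against continuous test functions of $n$ and $u_L$, compactly supported away from the excluded point. The substitution $n\to m$ has Jacobian $1+O(\sqrt h)$, so Lemma 1 applies. In the limit, $n$ is distributed according to $\mu$, and $u_A$ is a centered Gaussian with covariance $\frac{2}{1-x}\mathbb 1$. Conditionally on both, $u_L$ is Gaussian with mean $\sqrt x\Lambda u_A$ and covariance $\hat C$.

Subtracting the unit matrix converts this Husimi covariance into the usual one. With $v=(1+x)/(1-x)$, the result is

$$
V=\begin{pmatrix}v\,\mathbb 1&\sqrt{v^2-1}\,\Lambda^T\\ \sqrt{v^2-1}\,\Lambda&C+v\Lambda\Lambda^T\end{pmatrix}. \tag{23}
$$

This is the covariance of a Gaussian state $\sigma_n$. Indeed, it results from sending half of a two-mode squeezed vacuum through the Gaussian channel with matrix $\Lambda\,{\rm diag}(1,-1)$ and noise $C$. By Eq. (16) this matrix has determinant $\tau$, and Eq. (15) is precisely the condition for complete positivity [16].

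For a test function $\chi$, the operators $\int\chi(n)\rho_n\,dn$ are bounded in trace norm. Every weak limit point has the Husimi function of $\int\chi\,\sigma_n\,d\mu$, and an operator is determined by its Husimi function. All Fock matrix elements therefore converge.

Now let $O_n$ be a continuous family of Hermitian matrices on finitely many Fock states, with $\|O_n\|\le1$, vanishing near the excluded point. The right-hand side of Eq. (21) is at least $\int{\rm Tr}(O_n\rho_n^{\rm PT})\,dn$, which converges to $\int{\rm Tr}(O_n\sigma_n^{\rm PT})\,d\mu$. Taking the supremum over such families gives

$$
\liminf_{N\to\infty}\|\rho^{\rm PT}\|_1\ge\int\|\sigma_n^{\rm PT}\|_1\,d\mu(n). \tag{24}
$$

For a two-mode Gaussian state, $\|\sigma^{\rm PT}\|_1=\max(1,1/\tilde\nu)$, where $\tilde\nu$ is the smallest symplectic eigenvalue after partial transposition [11]. Williamson's normal form gives $V+i\tilde\nu\,(\mathsf J\oplus-\mathsf J)\ge0$. We restrict this inequality to the two quadratures $u_L-\sqrt{1-v^{-2}}\,\Lambda u_A$, whose covariance is $C+\Lambda\Lambda^T/v$, and obtain

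$$
\tilde\nu\le\frac{\sqrt{\det(C+\Lambda\Lambda^T/v)}}{|1+(1-v^{-2})\tau|}\ \xrightarrow{\ x\to1\ }\ \nu .
$$

Fatou's lemma in Eq. (24) proves part (a), also for stationary states. Lemma 2 then gives the first inequality in Eq. (3). By Lemma 3 and continuity, $\nu<1$ on an open subset of the sphere. This set has positive $\mu_\infty$ measure, so $\mathcal E_\infty>0$ and part (b) follows. Part (c) is proved in Appendix D.

### C. Strong driving

For $I\to\infty$ at fixed $\gamma$, Appendix E shows that $\nu=1-2\xi/I+O(I^{-2})$ and that $\mu_\infty$ becomes uniform. The mean of $\max(0,\xi)$ is $1/\pi$ on the central cycle and $1/4$ on the sphere. The time-averaged Gaussian negativity of Ref. [5] and our stationary bound therefore behave as

$$
\overline{\mathcal E}_{\rm Gauss}\sim\frac2\pi\,\frac{\lambda^2}{\kappa\Omega},\qquad\qquad\mathcal E_\infty\sim\frac12\,\frac{\lambda^2}{\kappa\Omega}. \tag{25}
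$$

In this limit, the stationary state retains at least a fraction $\pi/4$ of the Gaussian value.

## VI. Discussion

We have shown that the light-matter entanglement of this time crystal does not depend on taking $N\to\infty$ before $t\to\infty$. Noise erases both the phase of the oscillation and the label of the orbit, but these variables are macroscopic. A weak measurement on the atoms can locate them while sparing the transverse fluctuations that carry the entanglement.

Equation (3) is a lower bound. We expect it to be an equality, but have not proved the matching upper bound or a rate of convergence in $N$. We have also not treated the bistable region at $I<1$, where the stationary weights of the two phases pose a separate problem. Finally, the model neglects single-atom decay, which would take the atoms out of the symmetric sector.

## Appendix A: Evolution of the Husimi distribution

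Let $\mathsf T(f)=(N+1)\int f\,|m,\alpha\rangle\langle m,\alpha|\,dm\,d^2\alpha/\pi$, so that $\langle f\rangle={\rm Tr}\,\rho\,\mathsf T(f)$. Write $O\circ O'=\frac12\{O,O'\}$. Let $\hat\zeta_1,\hat\zeta_2$ be the Hermitian quadratures of $2\sqrt h\,a+2\Omega/\lambda$, so that $H/\lambda=\hat\zeta_1S_x-\hat\zeta_2S_y$.

The identities $a\mathsf T(f)=\mathsf T(\alpha f)$ and $\mathsf T(f)a=\mathsf T(\alpha f-\partial_{\bar\alpha}f)$ give

$$
\hat\zeta_k\circ\mathsf T(f)=\mathsf T(\zeta_kf-h\partial_kf),\qquad i[\hat\zeta_1,\mathsf T(f)]=-2h\mathsf T(\partial_2f),\qquad i[\hat\zeta_2,\mathsf T(f)]=2h\mathsf T(\partial_1f).
$$

For the atoms, $S_k\circ|m\rangle\langle m|=\frac12(Nm_k+\nabla m_k\cdot\nabla)|m\rangle\langle m|$. This is immediate for $N=1$ and extends by the product rule. Integration by parts and rotational covariance then give

$$
S_k\circ\mathsf T(f)=\tfrac12\mathsf T\big((N+2)m_kf-\nabla m_k\cdot\nabla f\big),\qquad i[S_k,\mathsf T(f)]=\mathsf T\big((e_k\times m)\cdot\nabla f\big).
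$$

For commuting $\hat\zeta$ and $S$, we have $[\hat\zeta S,O]=[\hat\zeta,S\circ O]+\hat\zeta\circ[S,O]$. The Hamiltonian therefore acts on $f$ as

$$
\sum_k\big[(1+2h)s_k\partial_k+\zeta_kL_k-h\,\partial_k(L_k+\nabla s_k\cdot\nabla)\big].
$$

Photon loss contributes $I\partial_1-\gamma\,\zeta\cdot\partial+2\gamma h\Delta_\zeta$. Their sum is $X+hD$, with the first form in Eq. (10). The second form follows because $L_k$ commutes with the spherical Laplacian, and $s_k$ is an eigenfunction of the latter with eigenvalue $-2$.

This derivation applies to smooth $f$ of compact support. A radial cutoff in $\zeta$ extends it to the functions used in the text, which grow at most like $|\zeta|^4$. The fourth moment stays finite, as one sees from Grönwall's inequality applied to bounded truncations of $|\zeta|^4$.

## Appendix B: Proof of Lemma 1

Let $G(f,f')=\partial f\cdot\partial f'+\nabla f\cdot\nabla f'$. The second form of $D$ gives

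$$
\Gamma(f,f'):=D(ff')-fDf'-f'Df=2\gamma\,\partial f\cdot\partial f'+XG(f,f')-G(Xf,f')-G(f,Xf').
$$

On the attractor, $dy=e^{-i\varphi}d\zeta-\Lambda\,dm$, so the matrix $G(y_i,y_j)$ equals $\mathbb 1+\Lambda\Lambda^T$. Together with Eq. (12), this shows that $\hat C=C+G$ satisfies

$$
X_0\hat C=M\hat C+\hat CM^T+\Gamma_0,\qquad(\Gamma_0)_{ij}=\Gamma(y_i,y_j)|_{y=0}. \tag{B1}
$$

For $k\in\mathbb R^2$ and smooth $\chi(m)$, set $k_\ell(m)=\Pi_\ell(m)^Tk$ and

$$
\psi_\ell=\chi(\Phi_\ell m)\,\exp\!\Big(\frac{i\,k_\ell\cdot y}{\sqrt h}+\frac12k_\ell\cdot\hat Ck_\ell\Big).
$$

The propagator obeys $\partial_\ell k_\ell=X_0k_\ell+M^Tk_\ell$. In $(X+hD-\partial_\ell)\psi_\ell$, this cancels the term linear in $y/\sqrt h$. The leading part of $hD\psi_\ell$ is $-\frac12(k_\ell\cdot\Gamma_0k_\ell)\psi_\ell$, which cancels by Eq. (B1). For bounded $\ell$, the remainder is

$$
(X+hD-\partial_\ell)\psi_\ell=O\big(\sqrt h+|y|+|y|^2/\sqrt h\big).
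$$

Fix $\ell$. For large $N$, Eq. (11) gives $\langle|y|^4\rangle\le2c_2h^2$ throughout $[t-\ell,t]$. Hence $\langle\psi_0\rangle_t=\langle\psi_\ell\rangle_{t-\ell}+O(\sqrt h)$. The case $k=0$ reads

$$
\langle\chi\rangle_t=\langle\chi\circ\Phi_\ell\rangle_{t-\ell}+O(\sqrt h). \tag{B2}
$$

The same moment bound shows that $|\langle\psi_\ell-\chi\circ\Phi_\ell\rangle_{t-\ell}|$ is at most $\sup_m\|\Pi_\ell\|$ times a constant independent of $\ell$. Letting first $N\to\infty$ and then $\ell\to\infty$ gives $\langle\psi_0\rangle_t-\langle\chi\rangle_t\to0$. Replacing $\chi$ by $\chi e^{-k\cdot\hat Ck/2}$, we obtain

$$
\big\langle\chi\,e^{ik\cdot y/\sqrt h}\big\rangle_t\longrightarrow\int\chi\,e^{-k\cdot\hat Ck/2}\,d\mu .
$$

Since $y/\sqrt h$ is tight, this proves the lemma. ∎

## Appendix C: Long-time limit of the Gaussian theory

The covariance matrix of Ref. [5], normalized to the vacuum, is that of the linearization of Eq. (4) driven by independent white noises of strength $2\gamma$ on $\zeta_1$ and $\zeta_2$. Along the central cycle, the covariance of $y$ therefore approaches $C$.

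The tangential deviations $\theta_1,\eta_1$ obey $\frac d{dt}(\theta_1/r)=\delta/r$ and $\dot\eta_1=wZ\eta$. Let $\beta_3$ solve $(R/r-X_0)\beta_3=1/r$. The combinations $\theta_1/r+\beta_3\delta$ and $\eta_1+R\beta_0w$ then have no drift. They are driven by independent noises with nonzero periodic amplitudes. Their variances grow linearly in time, while their covariances with each other and with $y$ stay bounded.

In these variables, the inverse covariance matrix thus approaches $0\oplus C^{-1}$. The reciprocal symplectic eigenvalues of the partial transpose are the moduli of the eigenvalues of this inverse multiplied by the partially transposed symplectic form. By Eq. (16), the $y$ block of that form is $-(1+\tau)\mathsf J$. The reciprocals therefore approach $0$ and $|1+\tau|/\sqrt{\det C}=1/\nu$, and the negativity approaches $\max(0,-\ln\nu)$.

## Appendix D: Proof of part (c)

By Lemma 3, the integral of $\max(1,1/\nu)-1$ over one period is bounded below by a positive constant on all orbits with $|\eta|<\eta_0$, for some $\eta_0>0$. Choose a smooth $0\le f\le1$ supported in this range, with $f(0)=1$. By Eqs. (2) and (B2), it suffices to bound $\langle f(\eta)\rangle_t$ from below, uniformly in $t\ge t_N$.

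We use the following result (Ref. [17], Chapter 8, Theorem 2.1). Suppose $b_2\in C^2[-1,1]$ is nonnegative and vanishes at $\pm1$, and $b_1$ is Lipschitz with $\pm b_1(\pm1)\le0$. Then the closure of $b_2\partial_\eta^2+b_1\partial_\eta$ on $C^\infty[-1,1]$ generates a Feller semigroup $\mathcal P_\vartheta$.

The forward equation of $\mathcal A$ therefore has unique solutions. Equation (18) and compactness then give

$$
\langle f\rangle_{t+N\vartheta}=\langle\mathcal P_\vartheta f\rangle_t+o(1),
$$

uniformly in $t\ge t_N$ and $0\le\vartheta\le1$. For $\vartheta>0$, the function $\mathcal P_\vartheta f$ is positive in the interior because $b_2>0$ there. It is also positive at the endpoints, which are not absorbing since $b_1(\pm1)\ne0$. For $t\ge t_N+N$ we thus have $\langle f\rangle_t\ge\min\mathcal P_1f-o(1)$, with $\min\mathcal P_1f>0$.

For earlier times, note that the initial state has $\langle\eta^2\rangle$ and $\langle W^2\rangle$ of order $h$. Since $XW=-\gamma W$, Eq. (9) keeps $\langle W^2\rangle_t=O(h)$ at all times. As $X\eta=wZ\eta$ and $D\eta^2=0$, it follows that $\langle\eta^2\rangle_{t_N}=O(\sqrt h\ln N)\to0$. Hence $\langle f\rangle_{t_N+N\vartheta}=\mathcal P_\vartheta f(0)+o(1)$. The function $\mathcal P_\vartheta f(0)$ is continuous and positive on $0\le\vartheta\le1$, which completes the proof. ∎

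## Appendix E: Expansion at strong drive

Let $\epsilon=1/I$. After rescaling the unknowns by powers of $\epsilon$, Eqs. (6), (13) and (17) all take the form $Yf=\epsilon\,(\cdots)$. Each return map differs from the identity by $\epsilon$ times a function with a nondegenerate zero. The rescaled solutions are therefore smooth in $(m,\epsilon)$ up to $\epsilon=0$, and their Taylor coefficients follow by matching powers.

Equation (6) gives $r=1/(\gamma\epsilon)+O(\epsilon)$, so $g=O(\epsilon)$. Equation (13) then gives

$$
\gamma^2\epsilon^2A=1+O(\epsilon^2),\qquad\epsilon^2B=1+O(\epsilon^2),\qquad F=O(1/\epsilon).
$$

Since $\gamma\epsilon^2r(2R-\gamma r)=1+2\epsilon\xi+O(\epsilon^2)$, we obtain $\nu=1-2\epsilon\xi+O(\epsilon^2)$.

The source of the first of Eqs. (17) is $\epsilon z-2\epsilon^2\xi z+O(\epsilon^3)$. Fixing the integration constants by $\overline{R\beta_0}=0$, we find

$$
\beta_0=-\gamma\xi\epsilon^2+(\gamma^3z+\gamma\xi^2)\epsilon^3+O(\epsilon^4),\qquad Z\beta_0=-\eta(\gamma z+\gamma^3)\epsilon^3+O(\epsilon^4).
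$$

To leading order, $\beta_1$ and $\beta_2$ equal the $\theta$ averages of their sources divided by $2\gamma$. Thus $\beta_1=O(\epsilon^3)$ and $\beta_2=-\frac12\gamma^2\eta\epsilon^4+O(\epsilon^5)$. It follows that

$$
\mathcal A=\tfrac12\gamma^3\epsilon^2\,\partial_\eta(1-\eta^2)\partial_\eta+O(\epsilon^3).
$$

Any limit of the $\eta$ marginal of $\mu_\infty$ is stationary for this leading operator, and hence uniform by the argument of Lemma 2. Since $\epsilon r$ tends to a constant, $\theta$ becomes uniform as well. This yields Eq. (25).

## References

[1] P. D. Drummond and H. J. Carmichael, Opt. Commun. **27**, 160 (1978).

[2] H. J. Carmichael, J. Phys. B **13**, 3551 (1980).

[3] F. Iemini, A. Russomanno, J. Keeling, M. Schirò, M. Dalmonte, and R. Fazio, Phys. Rev. Lett. **121**, 035301 (2018).

[4] F. Carollo and I. Lesanovsky, Phys. Rev. A **105**, L040202 (2022).

[5] R. Mattes, I. Lesanovsky, and F. Carollo, *Entangled time-crystal phase in an open quantum light-matter system*, Phys. Rev. A **108**, 062216 (2023); arXiv:2303.07725.

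[6] P. Haffner, R. Mattes, S. Slama, I. Lesanovsky, and F. Carollo, *Mixed dark states in multilevel cavity-atom systems*, arXiv:2612.19265.

[7] C. Navarrete-Benlloch, T. Weiss, S. Walter, and G. J. de Valcárcel, Phys. Rev. Lett. **119**, 133601 (2017).

[8] K. Seibold, R. Rota, and V. Savona, Phys. Rev. A **101**, 033839 (2020); arXiv:1910.03499.

[9] S. Chen and A. A. Clerk, *Quantum limit cycles with continuous symmetries from coherent parametric driving: exact solutions and many-body extensions*, arXiv:2604.25864.

[10] J. Tindall, *Emergent quantum algebras in dissipative time crystals*, arXiv:2610.16609.

[11] G. Vidal and R. F. Werner, Phys. Rev. A **65**, 032314 (2002).

[12] P. Alsing and H. J. Carmichael, Quantum Opt. **3**, 13 (1991).

[13] A. Altland and F. Haake, New J. Phys. **14**, 073011 (2012); arXiv:1201.6514.

[14] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed. (Springer, 2012).

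[15] R. Dong, M. Lassen, J. Heersink, C. Marquardt, R. Filip, G. Leuchs, and U. L. Andersen, Nat. Phys. **4**, 919 (2008); arXiv:0812.0709.

[16] A. S. Holevo and R. F. Werner, Phys. Rev. A **63**, 032312 (2001).

[17] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986).
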